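# Sharp thresholds for group coset monogamy games and tight key rates for one-sided device-independent continuous-variable QKD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact error tolerance under parallel repetition of the group coset monogamy games of Culf, Vidick and Albert. The result follows from a Chernoff bound whose constants depend on neither the group, the number of questions, nor the number of answers. For the quadrature game on $\mathbb R^n$, the threshold is the Landau–Pollak uncertainty curve.

An entropic form of the bound gives finite-key security for squeezed-state key distribution against coherent attacks, with an untrusted receiver that learns all bases before it answers. Our bound on the eavesdropper's information is attained by an explicit attack. Without loss, any amount of squeezing yields key. With enough squeezing, so does every transmittance above $3-\sqrt6\approx0.551$.

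## 1 Introduction & summary of results

Two separated observers cannot both predict incompatible measurements on a third system. Monogamy games make this quantitative: Alice measures in a random basis and announces it, and Bob and Charlie each guess something about her outcome. Tomamichel, Fehr, Kaniewski and Wehner [TFKW] used such a game to prove BB84 secure with an untrusted receiver. Games with subspace coset states followed [CLLZ, CV], and Culf, Vidick and Albert [CVA] extended them to finite, locally compact abelian and compact groups.

Applications must allow errors. In [TFKW, CVA] errors are handled by a union bound, which loses much of the true tolerance. For qubit BB84 this loss was recently removed. Beigi and Tomamichel [BT] found the exact error region and obtained the key rate $1-2h_2(\gamma)$. Escolà-Farràs and Speelman [ES] found the optimal exponent when the players must agree, and gave error-tolerant bounds for any game that already has an error-free repetition bound. Neither work determines thresholds for general group coset games or treats continuous variables.

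### Coset games with errors

Give each player a loss in $[0,1]$ per copy, and let $\omega$ be the least expected sum of the two losses in one copy. Our main result, Theorem 7, says that every strategy for $n$ parallel copies satisfies
$$\Pr[\text{total loss}\le\gamma n]\le \exp\big(-\tfrac n9(\sqrt\omega-\sqrt\gamma)^2\big)\qquad(0\le\gamma\le\omega).$$
Hence the error thresholds of a repeated coset game are exactly those of a single copy.

### Key distribution with an untrusted receiver

Among proofs for continuous variables, that of [CVA] is the only one we know that allows the receiver an arbitrary joint measurement. The uncertainty-relation analyses [F+, W+] do not cover such devices, and entropy accumulation [DFR, B+] needs sequential operation. In the model of [CVA], we obtain a rate strictly larger than the asymptotic direct-reconciliation rate of Walk et al. [W+].

| Setting | Earlier | Here |
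|---|---|---|
| Bob's failure fraction on $\mathbb R^n$, with $\delta\varepsilon=1/16$ | decay below about 7.5% [CVA] | exact threshold, above 75% |
| Lossless key rate per mode | 0.07 bit at over 50 dB of squeezing [CVA] | 1 bit at 3 dB, 3.32 bits at 10 dB |
| Transmittance threshold | not treated in [CVA]; 0.576 in the weaker model of [W+] | at most 0.551 |

We do not claim optimal decay exponents. With no errors and small $\delta\varepsilon$, the exponent of [CVA] is better than ours.

### Method and credit

We reveal one question at a time and follow fractional powers of the players' averaged measurement operators. A player's measurement can exploit the next question. We show that the concavity gap of the fractional power pays for this, up to a second-order term.

Lemma 9 adapts the resolvent purification from OpenAI's parallel repetition theorem (see [J]). The measurement in Lemma 10 is a fractional-power analogue of the decoder in [BT′]. The passage from list decoding to secrecy by semidefinite duality appears in [BT], and marginal constraints appear in sequential entropy accumulation in [AT]. The protocol borrows testing after error correction [T+] and noisy preprocessing [KGR, UF]. Lemma 5 is a Gaussian extremality statement in the spirit of [HK].

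### Outline

Section 2 treats $\mathbb R^n$ and key distribution, and Section 3 treats finite groups. Both use the general theorems of Sections 4 and 5, which are proved independently of them. Entropies are in nats, and $S(\cdot\|\cdot)$ is the relative entropy.

## 2 The coset monogamy game on $\mathbb R^n$

### 2.1 Quadrature measurements

Let $G$ be any second-countable locally compact abelian group, the main case being $G=\mathbb R$. Fix Borel neighbourhoods of the identity $E\subseteq G$ and $F\subseteq\hat G$. On $L^2(G)$, let $P$ project onto positions in $E$ and $Q$ onto momenta in $F$. Define $\alpha\in[0,\pi/2]$ by $\cos\alpha=\|PQ\|$.

The coset measurement of the register subgroup $G^I\le G^n$ reads the momenta of the modes in $I$ and the positions of the others.

### 2.2 Monogamy game analysis

For even $n$, consider the following game.

1. Bob and Charlie prepare a state, give $n$ modes to Alice, and separate.
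2. Alice picks a uniform $I\subseteq[n]$ of size $n/2$, measures, and announces $I$.
3. Bob guesses each position to within $E$. Charlie guesses each momentum to within $F$.
4. They win if Bob fails at most $\gamma_Bn/2$ times and Charlie at most $\gamma_Cn/2$ times.

**Theorem 1.** *If $\arcsin\sqrt{\gamma_B}+\arcsin\sqrt{\gamma_C}<\alpha$, the winning probability is at most $\sqrt{2n}\,e^{-cn}$, with $c>0$ independent of $n$. If the sum exceeds $\alpha$, the optimal winning probability tends to $1$.*

The mode-failure game of [CVA] has $E=(-\delta,\delta)$, $F=(-\varepsilon,\varepsilon)$ and $\gamma_C=0$. There $\cos^2\alpha$ is the top prolate spheroidal eigenvalue, which is less than $\min\{1,4\delta\varepsilon\}$ [LP]. The threshold is therefore $\gamma_B=\sin^2\alpha>\max\{0,1-4\delta\varepsilon\}$. By comparison, the bound of [CVA] decays only when
$$(1-\gamma_B)\log_2(\tfrac12+\sqrt{\delta\varepsilon})+h_2(\gamma_B)<0.$$

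We need the Landau–Pollak inequality in linear form.

**Lemma 2.** *If $a,b>0$ and $a+b=\alpha$, then*
$$\sin2b\,(1-P)+\sin2a\,(1-Q)\ \ge\ \sin2b\sin^2a+\sin2a\sin^2b .$$

*Proof.* Let a unit vector make angles $a',b'$ with the ranges of $P,Q$. Then $a'+b'\ge\alpha$, and the left side has expectation $\sin2b\sin^2a'+\sin2a\sin^2b'$. This is increasing in both angles, so we may take $a'=a+z$ and $b'=b-z$. It then equals a constant minus $\frac12\sin2\alpha\cos2z$, which is least at $z=0$. ∎

*Proof of Theorem 1.* Put $a_0=\arcsin\sqrt{\gamma_B}$ and $b_0=\arcsin\sqrt{\gamma_C}$. If $a_0+b_0<\alpha$, choose $a>a_0$ and $b>b_0$ with $a+b=\alpha$. In the one-mode game with a uniform basis, charge Bob $\sin2b$ and Charlie $\sin2a$ for a failure.

Bob's position guess $y$ and Charlie's momentum guess $z$ are measured on different systems, so we may condition on both. A phase-space translation then moves $(y,z)$ to the origin. Lemma 2 gives
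$$\omega\ge\tfrac12(\sin2b\sin^2a+\sin2a\sin^2b)>\gamma:=\tfrac12(\gamma_B\sin2b+\gamma_C\sin2a).$$
Winning forces total loss at most $\gamma n$. With independent bases this event has probability at most $e^{-cn}$ by Theorem 7. Conditioning on $|I|=n/2$, which has probability at least $1/\sqrt{2n}$, gives the first claim.

If $a_0+b_0>\alpha$, choose unit vectors in the ranges of $P$ and $Q$ at angle $\zeta(a_0+b_0)$ with $\zeta<1$. Let $\psi$ lie on the arc between them, at angles $\zeta a_0$ and $\zeta b_0$. The players prepare $\psi^{\otimes n}$ and always guess the identity. Each failure probability is zero or strictly below its allowance, so the law of large numbers applies. ∎

### 2.3 Application: squeezed-state QKD with an untrusted receiver

#### 2.3.1 Preliminaries

We use the model of [CVA]. Alice's source and all classical processing are trusted, and classical communication is authenticated. Eve applies any channel to all $n$ modes, passes one output to Bob's device, and keeps the other. The device is then isolated from her, learns all the bases, and makes an arbitrary measurement.

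A protocol is *$\epsilon$-correct* if it accepts with unequal keys with probability at most $\epsilon$. It is *$\epsilon$-secret* if, on acceptance, the subnormalized state of Alice's key and Eve's information is within trace distance $\epsilon$ of the same state with the key replaced by an independent uniform one.

We use units with $[q,p]=2i$, so the vacuum has variance $1$. Let
$$g(\nu)=\tfrac{\nu+1}2\ln\tfrac{\nu+1}2-\tfrac{\nu-1}2\ln\tfrac{\nu-1}2,\qquad g'(\nu)=\operatorname{arcoth}\nu .$$
The Gaussian state $\tau$ with mean $(y,z)$, covariance $\operatorname{diag}(D,V)$ and $\nu=\sqrt{VD}>1$ satisfies
$$-\ln\tau=g(\nu)+\frac{\nu g'(\nu)}2\Big[\frac{(q-y)^2-D}{D}+\frac{(p-z)^2-V}{V}\Big].\tag{1}$$

For $V>1$, $W>0$ and $D\ge1/V$, define
$$\nu=\sqrt{VD},\quad t=\frac W{V+W},\quad\tilde\nu=\sqrt{1+t(\nu^2-1)},\quad\chi(D)=g(\nu)-g(\tilde\nu).$$
We also use the increasing function
$$\varphi(\nu)=\frac{\nu^2-1}{\nu}\,g'(\nu)=1-\sum_{j\ge1}\frac{2\nu^{-2j}}{4j^2-1}.\tag{2}$$
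Since $\tilde\nu^2=tV(D+1/W)$, for $VD>1$ we have
$$\lambda:=\frac{\nu g'(\nu)}{2D}-\frac{\tilde\nu g'(\tilde\nu)}{2(D+1/W)}=\frac{V(\varphi(\nu)-\varphi(\tilde\nu))}{2(\nu^2-1)}>0,$$
$$\mu:=\frac{\nu g'(\nu)-t\tilde\nu g'(\tilde\nu)}{2V}=\frac{\nu^2\varphi(\nu)-\tilde\nu^2\varphi(\tilde\nu)}{2V(\nu^2-1)}>0.$$

#### 2.3.2 Protocol and key rate

Fix $V>1$, $W>0$, a threshold $D_0>0$ and a finite grid $\mathcal K\subset\mathbb R$. Write $[u]$ for the grid point nearest to $u$. Unlike that of [CVA], the protocol below uses both quadratures for key and tests the mean square error.

> **State preparation.** For each $i\le n$, Alice draws a uniform $\theta_i\in\{q,p\}$ and $X_i\sim\mathcal N(0,V)$. She sends a pure state squeezed to variance $1/V$ in $\theta_i$ and displaced along it by $\pm\sqrt{1-V^{-2}}X_i$, with $+$ for $q$ and $-$ for $p$. She draws $Z_i\sim\mathcal N(0,W)$ and records $U_i=X_i+Z_i$ and $K_i=[U_i]$.
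>
> **Measurement.** After Bob confirms receipt, Alice announces $\theta$. His device returns $Y\in\mathcal K^n$.
>
> **Error correction.** Alice sends a $k_0$-bit syndrome of $K$, and Bob decodes a guess $\hat K$. She then sends a $k_1$-bit two-universal hash of $K$.
>
> **Test.** Bob accepts if the hash matches that of $\hat K$ and $\sum_i(\hat K_i-Y_i)^2\le nD_0$.
>
> **Privacy amplification.** They apply a fresh two-universal hash to $K$ and $\hat K$ to get $\ell$ bits.

In an honest Gaussian implementation, the modes pass independently through a centred Gaussian channel and Bob's device homodynes the announced quadrature. It forms the best linear estimate $Y^*$ of $X$ and outputs $[Y^*]$. Let $D_*=\mathbb E(X-Y^*)^2$, assumed equal in both bases. Then $1/V\le D_*\le V$, the lower bound being the uncertainty principle.

**Theorem 3.** *Let*
$$r=\tfrac12\ln\frac{V+W}{D_*+W}-\chi(D_*).$$

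1. *Every rate $(\ell\ln2)/n$ below $r$ is achievable, with correctness error, secrecy error and honest abort probability exponentially small in $n$.*
2. *An i.i.d. attack reproduces the honest statistics and gives Eve Holevo information exactly $\chi(D_*)$ about $U$. Thus $r$ is the worst-case Devetak–Winter rate [DW] for these statistics.*
3. *As $W\to0$, $r$ tends to $\frac12\ln(V/D_*)-g(\sqrt{VD_*})$, which is strictly larger than $\ln\frac2{eD_*}$.*
4. *If $D_*\le\sqrt{2/3}$, then $r>0$ for all large $W$.*

The quantity $\ln\frac2{eD_*}$ is the rate of [W+]. It is positive only for $D_*<2/e\approx0.736$, whereas $\sqrt{2/3}\approx0.816$.

For pure loss with transmittance $\eta$,
$$D_*=\frac{(1-\eta)V+\eta}{\eta V+1-\eta}.$$
At $\eta=1$, part 3 gives $\log_2V$ bits per mode. As $V\to\infty$, part 4 covers every $\eta>3-\sqrt6$. We prove Theorem 3 after the finite-key bound.

#### 2.3.3 Secrecy

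For one mode, let $\pi$ be the law of $K$ and let $\Delta^2=\mathbb E(U-K)^2$. Set $D=(\sqrt{D_0}+\Delta)^2-W$ and assume $VD>1$. Put $\hat\lambda=\lambda(1+\Delta/\sqrt{D_0})$, with $\lambda$ evaluated at this $D$.

**Theorem 4.** *Let $0<s\le\frac14$ and $m=\ln(|\mathcal K|/s)$ satisfy $sm\le\frac14$. Put $\Lambda=\max\{m,\hat\lambda\operatorname{diam}(\mathcal K)^2\}$ and*
$$h_*=H(\pi)-\chi(D)-9s\Lambda\big(H(\pi)+\hat\lambda D_0\big)-6sm^2 .$$
*The protocol is $2^{-k_1}$-correct and $\epsilon$-secret, where*
$$\epsilon=2^{-k_1}+4\exp\Big(-\frac s2\big[nh_*-(\ell+k_0+k_1)\ln2\big]\Big).$$

For fixed parameters and fixed $\epsilon$, the choice $s=1/(\sqrt n\ln n)$ makes the finite-size penalty $O(\sqrt n\log n)$ bits. The proof starts with a one-mode inequality.

**Lemma 5.** *Let $\rho_{AC}$ be a state in which the mode $A$ has finite energy. Measure $p$, add independent noise $\mathcal N(0,W)$ to get $U$, and let $K=[U]$. For every $y\in\mathbb R$,*
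$$H(K|C)\ge\mathbb E[-\ln\pi(K)]-\chi(D)-\lambda\,\delta_q-\mu\,\delta_p,$$
*where $\delta_q=\langle(q-y)^2\rangle-D$ and $\delta_p=\langle p^2\rangle-V$. The same holds with $q$ and $p$ exchanged.*

*Proof.* Realize the noisy measurement by the Kraus operators proportional to $e^{-(p-u)^2/4W}$. Let $\rho_u$ be the resulting state of $A$. Passing to a purification of $\rho_A$ gives
$$H(K|C)\ge H(K)-S(\rho_A)+\mathbb E\,S(\rho_U).$$

Let $\tau$ be Gaussian with mean $(y,0)$ and covariance $\operatorname{diag}(D,V)$. Measuring $\tau$ gives $K$ the law $\pi$. Multiplying the Gaussian kernels in the momentum representation shows that $\tau_u$ has mean $(y,(1-t)u)$ and covariance $\operatorname{diag}(D+1/W,\,tV)$. By monotonicity of relative entropy,
$$S(\rho_A\|\tau)\ge S(\mathrm{law}(K)\|\pi)+\mathbb E\,S(\rho_U\|\tau_U).$$
All terms are finite by the energy assumption. Combining the two inequalities,
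$$H(K|C)\ge\mathbb E[-\ln\pi(K)]+\operatorname{Tr}\rho_A\ln\tau-\mathbb E\operatorname{Tr}\rho_U\ln\tau_U .$$

The second moments after the measurement are
$$\mathbb E\operatorname{Tr}\rho_U(q-y)^2=D+1/W+\delta_q,$$
$$\mathbb E\operatorname{Tr}\rho_U(p-(1-t)U)^2=t^2\langle p^2\rangle+(1-t)^2W=tV+t^2\delta_p .$$
By (1), the last two terms of the entropy bound sum to $-\chi(D)-\lambda\delta_q-\mu\delta_p$. A quarter rotation of phase space gives the exchanged statement. ∎

*Proof of Theorem 4.* The hash misses the event $\hat K\ne K$ with probability at most $2^{-k_1}$. This proves correctness and accounts for the first term of $\epsilon$. It remains to treat the event $\Omega$ that Bob accepts and $\hat K=K$.

Alice's preparation is equivalent to measuring $\theta_i$, with outcome $X_i$, on half of a two-mode squeezed vacuum. Whatever Eve does, Alice's marginal is then $\rho_0^{\otimes n}$, with $\rho_0$ thermal of variance $V$. We apply Theorem 12 with outcome $K$ and loss $f=\hat\lambda(K-Y)^2$.

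Consider any one-mode strategy of finite energy. To bound $H(K|C,\Theta=p)$, condition on the outcome $y$ of Bob's measurement for the question $q$. Conditioning does not increase the entropy, and Lemma 5 applies to each conditional state. Doing the same in the other basis and averaging gives
$$H(K|C\Theta)\ge\mathbb E[-\ln\pi(K)]-\chi(D)-\lambda\big(\mathbb E(X-Y)^2-D\big)-\mu(\mathbb EX^2-V).$$
Moreover $\mathbb E(X-Y)^2=\mathbb E(U-Y)^2-W$, and
$$(U-Y)^2\le(1+\Delta/\sqrt{D_0})(K-Y)^2+(1+\sqrt{D_0}/\Delta)(U-K)^2.$$
Hence $H(K|C\Theta)+\mathbb Ef\ge\operatorname{Tr}J\rho_A$, where
$$\operatorname{Tr}J\rho_A:=\mathbb E\Big[-\ln\pi(K)-\lambda\big(1+\tfrac{\sqrt{D_0}}\Delta\big)(U-K)^2-\mu X^2\Big]-\chi(D)+\lambda(D+W)+\mu V .$$
After adding a constant, the negative of this quadratic form is comparable to $1+q^2+p^2$. It is therefore closed, and $J$ is self-adjoint and bounded above. For infinite energy, $\operatorname{Tr}J\rho_A=-\infty$ and the inequality is trivial.

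Using $D+W=(\sqrt{D_0}+\Delta)^2$, we find $\operatorname{Tr}J\rho_0=H(\pi)-\chi(D)+\gamma$ with $\gamma=\hat\lambda D_0$. On $\Omega$ the total loss is at most $\gamma n$. Since $\chi\ge0$, the quantity $h_s$ of Theorem 12 is at least $h_*$. ∎

*Proof of Theorem 3.* (1) Fix a grid and $\xi>0$. Using the honest statistics, set $D_0=\mathbb E(K-Y)^2+\xi$, $k_0=\lceil n(H(K|Y)+\xi)/\ln2\rceil$ and $k_1=\lceil\xi n\rceil$. Then
$$\sqrt{D_0}+\Delta>\|U-Y\|_2\ge\|U-Y^*\|_2=\sqrt{D_*+W},$$
so $D>D_*\ge1/V$. Hoeffding's inequality and Slepian–Wolf coding make the abort probability exponentially small.

With a small fixed $s$, Theorem 4 gives exponentially small $\epsilon$ at every rate below $I(K:Y)-\chi(D)-2\xi$. Now refine and widen the grid and let $\xi\to0$. Then $D\to D_*$, and lower semicontinuity gives
$$\liminf I(K:Y)\ge I(U:Y^*)=\tfrac12\ln\frac{V+W}{D_*+W}.$$

(2) Take independent centred Gaussian modes $A,B$ with covariances $\operatorname{diag}(D_*,V)$ and $\operatorname{diag}(V,D_*)$, and give Eve their purifications. With $\kappa=\sqrt{1-D_*/V}$, apply the symplectic map
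$$q_A\mapsto q_A+\kappa q_B,\qquad p_B\mapsto p_B-\kappa p_A.$$
All four variances become $V$, with $\langle q_Aq_B\rangle=-\langle p_Ap_B\rangle=\kappa V$. Alice's marginal is $\rho_0$, so Eve can create this state from the transmitted mode. The estimates $Y^*=\kappa q_B$ and $Y^*=-\kappa p_B$ reproduce the honest law of $(X,Y^*)$.

The map fixes $p_A$, so in basis $p$ Eve's information can be computed before it is applied. With $\tau,\tau_u$ as in Lemma 5 for $D=D_*$, it equals $S(\tau)-S(\tau_u)=\chi(D_*)$. The state is invariant under opposite quarter rotations of $A$ and $B$, so the same holds in basis $q$.

(3) As $W\to0$, we have $g(\tilde\nu)\to0$. The function $g(\nu)-\ln(e\nu/2)$ has derivative $\operatorname{arcoth}\nu-1/\nu>0$ and tends to $0$ at infinity. It is therefore negative, which is the claimed inequality.

(4) If $VD_*=1$, then $\chi(D_*)=0$ and $r>0$. Otherwise, as $t\to1$,
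$$r=\tfrac{1-t}2\big(1-\varphi(\nu)-D_*/V\big)+o(1-t).$$
By (2), $1-\varphi(\nu)>2/(3VD_*)\ge D_*/V$. ∎

## 3 Monogamy games for finite groups

The general bounds of [CVA] involve the sizes of the players' tolerance sets. For finite groups we find the exact threshold in terms of size, even when the players choose these sets themselves.

Let $G$ be finite and $\mathcal S$ a set of subgroups. In one copy, Alice measures the coset basis of a uniform $\Theta\in\mathcal S$. She obtains a coset $X_B$ and a representation label $X_C$. In the $n$-copy *list game*, Bob and Charlie output lists of at most $e^{nR_B}$ and $e^{nR_C}$ strings. They win if the lists contain her string of cosets and her string of labels, respectively.

Let $\mathcal E$ be the closure of the set of pairs satisfying
$$R_B\ge H(X_B|Y\Theta),\qquad R_C\ge H(X_C|Z\Theta)$$
for some one-copy strategy with finite-valued measurement outcomes $Y,Z$. Shared randomness makes $\mathcal E$ convex.

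**Theorem 6.** *The value of the list game decays exponentially outside $\mathcal E$ and tends to $1$ in its interior.*

*Proof.* In the interior, the players repeat a one-copy strategy and list the conditionally typical strings.

Outside $\mathcal E$, separation gives $w_B,w_C\in[0,1]$ such that $w_BR_B+w_CR_C$ is smaller than its infimum $\omega_0$ over $\mathcal E$. Let an answer be a probability distribution $y$ on the player's at most $|G|$ symbols. For small $\xi>0$, give Bob the loss
$$-w_B\ln\big((1-\xi)y(X_B)+\xi/|G|\big),$$
and give Charlie the analogous loss. These lie in $[0,\ln(|G|/\xi)]$, and Gibbs' inequality gives $\omega\ge\omega_0$.

Given a list, let the $i$th answer be the law of the $i$th symbol of a uniform list element, conditioned on the true preceding symbols. If no element has that prefix, answer arbitrarily. Theorem 7 allows such adaptive answers. On a win the conditional probabilities multiply to the inverse list size, so the total loss is at most
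$$n\big(w_BR_B+w_CR_C-2\ln(1-\xi)\big).$$
For small $\xi$ the bracket is below $\omega_0$, and Theorem 7 applies. ∎

For example, let $G$ be abelian and $\mathcal S=\{\{0\},G\}$. The Maassen–Uffink inequality, applied conditionally on both players' outcomes, gives $R_B+R_C\ge\frac12\ln|G|$. Position and momentum eigenstates attain the endpoints of this line, so it is the exact threshold.

The general bound of [CVA] is off by a factor of two here. When Bob must be exact, its terms are $\sqrt{e^{nR_C}|H\cap H'|/|H|}$. Typical $H,H'\in\mathcal S^n$ have $|H|/|H\cap H'|=|G|^{n/4+o(n)}$, so it gives no decay once $R_C>\frac14\ln|G|$.

## 4 Monogamy games for general groups

### 4.1 Games with losses

A *referee* has a separable Hilbert space $\mathcal H$, a distribution on a finite set of questions $\theta$, and POVM measures $A^\theta(dx)$ on $\mathcal H$. The players have measurable losses $f_B(\theta,x,y)$ and $f_C(\theta,x,z)$ with values in $[0,\Lambda]$.

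For $n$ copies, the players prepare any state on $\mathcal H^{\otimes n}\otimes\mathcal B\otimes\mathcal C$. Alice draws independent questions, measures each copy, and announces all the questions. The players measure and incur total losses $L_B$ and $L_C$, summed over the copies. We allow the $i$th answer to be any measurable function of the player's outcome, the questions, and $x_1,\dots,x_{i-1}$.

Let $\omega$ be the infimum of $\mathbb E[f_B+f_C]$ over one-copy strategies. For $s>0$, write
$$\sigma=\frac s{1+4s\Lambda},\qquad s'=\frac s{1+9s\Lambda}.$$

**Theorem 7.** *Every strategy satisfies $\mathbb E\,e^{-s(L_B+L_C)}\le(1-s'\omega)^n$ for all $s>0$. Consequently, for $0\le\gamma\le\omega$,*
$$\Pr[L_B+L_C\le\gamma n]\le\exp\Big(-\frac{n(\sqrt\omega-\sqrt\gamma)^2}{9\Lambda}\Big).$$

**Corollary 8.** *Take any coset game of [CVA] on a second-countable group. Let $\mathcal R$ be the closure of the set of pairs that bound from above Bob's and Charlie's failure probabilities in some one-copy strategy. In $n$ copies, allow them $\gamma_Bn$ and $\gamma_Cn$ failures. The value decays exponentially if $(\gamma_B,\gamma_C)\notin\mathcal R$, and tends to $1$ in the interior of $\mathcal R$.*

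*Proof.* The set $\mathcal R$ is closed, convex and upward closed. A point outside it is thus separated from it by nonnegative weights. Apply Theorem 7 to the failure indicators with these weights. In the interior, repeat a one-copy strategy independently. ∎

### 4.2 Monogamy game analysis

We may assume that $\mathcal B$ and $\mathcal C$ are finite-dimensional. Indeed, each player can project onto a large finite-dimensional subspace and reset on failure. This changes the state arbitrarily little in trace norm and preserves Alice's marginal. Integrals against POVM measures are understood as in [CVA, Appendix A].

We use two standard facts. The power $X^b$ is operator monotone and concave for $0\le b\le1$. The Lieb–Ando theorem [A] says that $X^a\otimes Y^b$ is jointly operator concave for $a,b\ge0$ with $a+b\le1$. We write $|Z|^2=Z^\dagger Z$.

**Lemma 9.** *Let $R_\theta$ be positive definite matrices and $R=(\mathbb ER_\theta^2)^{1/2}$. Let $u\in\mathbb R$ be independent of $\theta$, with density $\operatorname{sech}(\pi u)$. Then*
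$$\mathbb E\,\big|R_\theta^{1/2+iu}-R^{1/2+iu}\big|^2\le2(R-\mathbb ER_\theta).$$

*Proof.* Since $\mathbb Ee^{iuw}=\operatorname{sech}(w/2)$, all scalars $a,b>0$ satisfy
$$\mathbb E\,a^{1/2-iu}b^{1/2+iu}=\frac{2ab}{a+b}=\frac4\pi\int_0^\infty\frac{a^2}{a^2+v^2}\,\frac{b^2}{b^2+v^2}\,dv .$$
Put $Q_\theta=(R_\theta^2+v^2)^{-1}$ and $Q=(R^2+v^2)^{-1}$. Expanding in spectral projections, the left side of the lemma equals
$$\frac4\pi\int_0^\infty v^4\,\mathbb E(Q_\theta-Q)^2\,dv.$$
Since $Q_\theta^{-1}\ge v^2$ and $\mathbb EQ_\theta^{-1}=Q^{-1}$,
$$v^2\,\mathbb E(Q_\theta-Q)^2\le\mathbb E(Q_\theta-Q)Q_\theta^{-1}(Q_\theta-Q)=\mathbb EQ_\theta-Q .$$
Now use $R=\frac2\pi\int_0^\infty(1-v^2Q)\,dv$ and the same formula for $R_\theta$. ∎

The next lemma extracts a one-copy measurement from an unnormalized one.

**Lemma 10.** *Let $\beta$ be a positive matrix-valued measure with invertible total mass $N$. There is a POVM measure $\hat\beta$ such that every measurable $f$ with values in $[0,\Lambda]$ satisfies*
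$$\Big(\int e^{-4sf}d\beta\Big)^{1/4}\le N^{1/8}\Big(1-\sigma\int f\,d\hat\beta\Big)N^{1/8}.$$

*Proof.* Let $\mathcal D$ be the derivative of $X\mapsto X^{1/4}$ at $N$. It is a positive map by monotonicity, and $\mathcal D(N)=\frac14N^{1/4}$. So $\hat\beta(\cdot)=4N^{-1/8}\mathcal D(\beta(\cdot))N^{-1/8}$ is a POVM measure. Concavity gives $X^{1/4}\le N^{1/4}-\mathcal D(N-X)$. Take $X=\int e^{-4sf}d\beta$ and use
$$\tfrac14(1-e^{-4sf})\ge \frac{sf}{1+4sf}\ge\sigma f.\qquad∎$$

We can now remove one copy. Inequalities involving an unbounded $J$ are inequalities of quadratic forms.

**Lemma 11.** *Let $0<b\le\frac14$. Let $N_\theta>0$ and $0\le\Gamma(\theta,x)\le\Lambda$ act on $\mathcal B$, and let $M_\theta>0$ and $0\le\Gamma'(\theta,x)\le\Lambda$ act on $\mathcal C$. Let $J$ be self-adjoint on $\mathcal H$. Suppose that*
$$\mathbb E_\theta\int A^\theta(dx)\otimes(\Gamma\otimes1+1\otimes\Gamma')\ge J\otimes1,\tag{3}$$
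*and that (3) remains true when $\Gamma$ and $\Gamma'$ are conjugated by arbitrary local unitaries depending on $\theta$. Then*
$$\mathbb E_\theta\int A^\theta(dx)\otimes N_\theta^{1/8}(1-\sigma\Gamma)N_\theta^{1/8}\otimes M_\theta^{b/2}(1-\sigma\Gamma')M_\theta^{b/2}\ \le\ (1-s'J)\otimes(\mathbb EN_\theta)^{1/4}\otimes(\mathbb EM_\theta)^b .$$

*Proof.* Put $T=\Gamma\otimes1+1\otimes\Gamma'$ and $F=1-(1-\sigma\Gamma)\otimes(1-\sigma\Gamma')$. These commute. From $\Gamma\otimes\Gamma'\le\Lambda T/2$ and $\sigma\Lambda\le\frac14$ we get $F\ge\sigma T/(1+\sigma\Lambda)$. Since $T\le2\Lambda$,
$$\frac F{1+2F}\ge\frac{\sigma T}{1+5\sigma\Lambda}=s'T.\tag{4}$$

Let $R_\theta=N_\theta^{1/4}\otimes M_\theta^b$, and take $R$ and $u$ as in Lemma 9. Set $Z_\theta=R_\theta^{1/2+iu}$ and $Z=R^{1/2+iu}$. Let $F_u=R_\theta^{iu}FR_\theta^{-iu}$, and define $T_u$ likewise. Completing the square in an eigenbasis of $F_u$ gives
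$$Z_\theta^\dagger F_uZ_\theta+\tfrac12|Z_\theta-Z|^2\ge Z^\dagger\frac{F_u}{1+2F_u}Z .$$
Together with (4), this yields
$$R_\theta^{1/2}(1-F)R_\theta^{1/2}=R_\theta-Z_\theta^\dagger F_uZ_\theta\le R_\theta+\tfrac12|Z_\theta-Z|^2-s'Z^\dagger T_uZ .$$

Integrate against $A^\theta(dx)$ and average over $\theta$ and $u$. The left side becomes the operator we want to bound. The first two terms on the right do not depend on $x$, and by Lemma 9 they average to at most $1\otimes R$.

In the last term, $Z$ depends on neither $\theta$ nor $x$, and $R_\theta^{iu}$ is a product of local unitaries. So (3) applies for each $u$. As $Z^\dagger Z=R$, the total is at most $(1-s'J)\otimes R$.

Finally, (3) implies $J\le2\Lambda$, so $1-s'J\ge7/9$. Lieb–Ando concavity and monotonicity of the square root give $R\le(\mathbb EN_\theta)^{1/4}\otimes(\mathbb EM_\theta)^b$. ∎

*Proof of Theorem 7.* Let $B^\theta$ be Bob's measurement, with outcome $o$ and resulting answers $y_i$. Define
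$$N_j(\theta_{\le j},x_{\le j})=\mathbb E_{\theta_{>j}}\int B^\theta(do)\exp\Big(-4s\sum_{i\le j}f_B(\theta_i,x_i,y_i)\Big),$$
and define $M_j$ in the same way for Charlie. These matrices are positive definite, and $N_0=M_0=1$.

Fix $\theta_{<j}$ and $x_{<j}$. For each $\theta_j$, define a measure on Bob's $j$th answer by
$$\beta_{\theta_j}(\cdot)=\mathbb E_{\theta_{>j}}\int B^\theta(do)\,\mathbf 1[y_j\in\cdot\,]\exp\Big(-4s\sum_{i<j}f_B(\theta_i,x_i,y_i)\Big).$$
It does not depend on $x_j$. Its total mass $N_{\theta_j}$ averages over $\theta_j$ to $N_{j-1}$, and
$$N_j=\int e^{-4sf_B(\theta_j,x_j,y)}\beta_{\theta_j}(dy).$$
Apply Lemma 10 and put $\Gamma=\int f_B\,d\hat\beta_{\theta_j}$. Obtain $\Gamma'$ for Charlie in the same way.

The extracted POVMs, and all their unitary conjugates, are legal one-copy measurements. So the hypothesis of Lemma 11 holds with $J=\omega$. Taking $b=\frac14$ gives
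$$\mathbb E_{\theta_j}\int A^{\theta_j}(dx_j)\otimes N_j^{1/4}\otimes M_j^{1/4}\le(1-s'\omega)\,1\otimes N_{j-1}^{1/4}\otimes M_{j-1}^{1/4}.$$
Integrating against Alice's measurements on the earlier copies preserves this inequality. Applying it for $j=n,\dots,1$, we obtain
$$\mathbb E_\theta\int\bigotimes_{i}A^{\theta_i}(dx_i)\otimes N_n^{1/4}\otimes M_n^{1/4}\le(1-s'\omega)^n.$$

The operator Jensen inequality gives $\int e^{-sL_B}dB^\theta\le N_n^{1/4}$, and likewise for Charlie. This proves the moment bound. Markov's inequality bounds the tail by $e^{-n(s'\omega-s\gamma)}$. Choose $1+9s\Lambda=\sqrt{\omega/\gamma}$, or let $s\to\infty$ if $\gamma=0$. ∎

## 5 Monogamy games with quantum side information

We now let Charlie keep his system unmeasured, as an eavesdropper would. Let Alice's outcome $X$ take $d$ values, and let Bob have a loss $f\in[0,\Lambda]$. Suppose that $J$ is self-adjoint and bounded above, and that
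$$H(X|C\Theta)+\mathbb Ef\ge\operatorname{Tr}J\rho_A\tag{5}$$
for every one-copy strategy with finite-dimensional $\mathcal B$ and $\mathcal C$.

Take an $n$-copy strategy in which Alice's marginal is $\rho_0^{\otimes n}$, with $h=\operatorname{Tr}J\rho_0$ finite. Alice publishes $k$ bits computed from her outcomes, the questions and an independent public seed. She then applies a fresh two-universal hash to her outcomes to get an $\ell$-bit key.

**Theorem 12.** *Let $0<s\le\frac14$ and $m=\ln(d/s)\le\min\{\Lambda,\frac1{4s}\}$. Let $\Omega\subseteq\{L_B\le\gamma n\}$ be an event determined by the classical data before the final hash. On $\Omega$, the key is uniform and independent of $C$ and all public data, up to trace distance*
$$4\exp\Big(-\frac s2\big[nh_s-(\ell+k)\ln2\big]\Big),\qquad h_s=\frac h{1+9s\Lambda}-\gamma-6sm^2 .$$

For Charlie, the following replaces Lemma 10.

**Lemma 13.** *Let $M_1,\dots,M_d$ be positive definite with sum $M$, and let $s,m$ be as in Theorem 12. There are operators $0\le\Gamma'_x\le m$ such that*
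$$M_x^s\le e^{6s^2m^2}M^{s/2}(1-\sigma\Gamma'_x)M^{s/2},$$
*and $\sum_x\operatorname{Tr}\rho_x\Gamma'_x\ge H(X|C)$ for every state $\sum_x|x\rangle\langle x|\otimes\rho_x$.*

*Proof.* Put $\bar M_x=(1-s)M_x+sM/d$ and $\Gamma'_x=\ln M-\ln\bar M_x$. Then $e^{-m}M\le\bar M_x\le M$, so $0\le\Gamma'_x\le m$. Since $\sum_x\bar M_x=M$, monotonicity of relative entropy gives
$$\sum_x\operatorname{Tr}\rho_x\Gamma'_x-H(X|C)=S\Big(\bigoplus_x\rho_x\Big\|\bigoplus_x\bar M_x\Big)-S\Big(\sum_x\rho_x\Big\|M\Big)\ge0 .$$

The entire function $\Phi(z)=M^{-z/2}\bar M_x^zM^{-z/2}$ has $\Phi(0)=1$ and $\Phi'(0)=-\Gamma'_x$. For $a=\operatorname{Re}z\in[-1,1]$, operator monotonicity gives
$$\|\Phi(z)\|\le\|\bar M_x^{a/2}M^{-a/2}\|^2\le e^{m|a|}.$$
As $m\ge\ln4>1$, Cauchy's estimate on $|z|=1/m$ bounds the $j$th Taylor coefficient by $e\,m^j$. Using $sm\le\frac14$ and $1-s\Gamma'_x\ge\frac34$,
$$\Phi(s)\le1-s\Gamma'_x+\tfrac{4e}3s^2m^2\le(1+5s^2m^2)(1-s\Gamma'_x).$$
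To finish, note that $M_x^s\le(1-s)^{-s}\bar M_x^s$, that $(1-s)^{-s}\le e^{4s^2/3}\le e^{s^2m^2}$, and that $\sigma\le s$. ∎

*Proof of Theorem 12.* As before, take $\mathcal B$ and $\mathcal C$ finite-dimensional.

*A moment bound.* We claim that all operators $C^\theta_x\ge0$ with $\sum_xC^\theta_x\le1$, indexed by strings $\theta$ and $x$, satisfy
$$\mathbb E_\theta\sum_x\operatorname{Tr}\Big[\rho\,\Big(\bigotimes_iA^{\theta_i}_{x_i}\otimes\int e^{-sL_B}dB^\theta\otimes(C^\theta_x)^s\Big)\Big]\le e^{6ns^2m^2-ns'h}.\tag{6}$$
By monotonicity and continuity, we may assume that each $C^\theta$ is a POVM with positive definite elements. Keep Bob's $N_j$ from Theorem 7, and set
$$M_j(\theta_{\le j},x_{\le j})=\mathbb E_{\theta_{>j}}\sum_{x_{>j}}C^\theta_x .$$
For a fixed history, $M_{\theta_j}:=\sum_{x_j}M_j$ averages over $\theta_j$ to $M_{j-1}$.

Apply Lemma 10 to Bob and Lemma 13 to Charlie. By (5) and the unitary invariance of $H(X|C)$, the hypothesis of Lemma 11 holds. With $b=s$ and $T_0=1-s'J\ge7/9$, it gives
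$$\mathbb E_{\theta_j}\sum_{x_j}T_0^{-1/2}A^{\theta_j}_{x_j}T_0^{-1/2}\otimes N_j^{1/4}\otimes M_j^s\le e^{6s^2m^2}\,1\otimes N_{j-1}^{1/4}\otimes M_{j-1}^s .$$
All operators here are bounded. Iterating and using Jensen's inequality, the averaged operator in (6) is at most $e^{6ns^2m^2}T_0^{\otimes n}\otimes1$. Since $\operatorname{Tr}\rho_0T_0=1-s'h\le e^{-s'h}$, (6) follows.

*Duality.* Let $\rho_x$ be the subnormalized state of $C$, the questions, the seed and the message, on the event that $\Omega$ holds and Alice's string is $x$. Semidefinite duality gives
$$\min_{\substack{\zeta,\Delta_x\ge0\\ \rho_x\le\zeta+\Delta_x}}\Big(2^\ell\operatorname{Tr}\zeta+\sum_x\operatorname{Tr}\Delta_x\Big)=\max_{\substack{0\le T_x\le1\\ \sum_xT_x\le2^\ell}}\sum_x\operatorname{Tr}\rho_xT_x .\tag{7}$$
Take feasible $T_x$, and fix the questions and the seed. Let $T'_x$ be the diagonal block of $T_x$ at these values and at the message produced by $x$. Then $\sum_xT'_x\le2^{\ell+k}$ and $T'_x\le(T'_x)^s$.

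Apply (6) to $2^{-\ell-k}T'_x$, use $\mathbf 1_\Omega\le e^{s(\gamma n-L_B)}$, and average over the seed. This bounds (7) by
$$\epsilon=\exp\big(-s[nh_s-(\ell+k)\ln2]\big).$$
We may assume $\epsilon\le1$.

*Hashing.* Take a minimizer in (7). Since $\rho_x\le\zeta+\Delta_x$, Douglas factorization gives contractions $Y_x,Z_x$ with
$$\rho_x^{1/2}=\zeta^{1/2}Y_x+\Delta_x^{1/2}Z_x.$$
Put $\rho'_x=\zeta^{1/2}Y_xY_x^\dagger\zeta^{1/2}\le\zeta$. As $\sum_x\|\Delta_x^{1/2}Z_x\|_2^2\le\epsilon$, Cauchy–Schwarz gives
$$\sum_x\|\rho_x-\rho'_x\|_1\le3\sqrt\epsilon,\qquad\sum_x\operatorname{Tr}\rho'_x\le4.$$

The leftover hash lemma [R, Theorem 5.5.1] implies that, whenever $0\le\rho'_x\le\zeta$, the hashed operator differs from its ideal version in trace norm by at most
$$\Big(2^\ell\operatorname{Tr}\zeta\,\sum_x\operatorname{Tr}\rho'_x\Big)^{1/2}\le2\sqrt\epsilon.$$
Replacing $\rho'$ by $\rho$ in the real and ideal operators adds at most $6\sqrt\epsilon$. The trace distance is therefore at most $4\sqrt\epsilon$. ∎
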